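\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\TOP}{\mathrm{TOP}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}

\title{Shake Slice Knots of Prescribed Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stine's theorem that, for every framing $n\ne0$,
there are smoothly $n$-shake-slice knots of each positive 4-genus $c$. Our
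knots have complexity exactly $c$, smoothly and topologically, where the
earlier upper bound was $\frac12(3^c-1)$. They come from a helix with $c$
turns, and their Levine--Tristram signatures are read off from a scalar matrix.
\end{abstract}

\maketitle

\section{Introduction}

\begin{question}\label{q}
Which integers occur as the complexity of a smoothly shake-slice knot?
\end{question}

The trace $X_n(K)$ of a knot $K\subset S^3$ is the 4-ball with an $n$-framed
2-handle attached along $K$. The knot is \emph{$n$-shake-slice} if an embedded
sphere generates $H_2(X_n(K))$. A slice disk gives such a sphere, and that
sphere meets the cocore of the handle once. The \emph{complexity} of a
shake-slice knot counts the extra pairs of intersections with the cocore that
cannot be avoided. It is written $c^\infty$ or $c^{\TOP}$ according as the
spheres are smooth or locally flat.

Akbulut \cite{Akb77,Akb93} found smoothly $n$-shake-slice knots that are not
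slice for every $n\neq0$, and Cochran and Ray \cite{CR16} characterized
shake-slice knots by means of satellites. The main theorem of Stine
\cite{Sti21} provides, for all $n\ne0$ and $c>0$, a smoothly $n$-shake-slice
knot with
\begin{equation}\label{eq:stine}
 g_4^{\TOP}=g_4^\infty=c\le c^{\TOP}\le c^\infty\le\tfrac12(3^c-1).
\end{equation}
Every value of $c^{\TOP}$ is realized by Feller, Miller, Nagel, Orson, Powell
and Ray \cite[Prop.~8.8]{FMN21} for $n=1$, and by Shen \cite[Thm.~1.1]{She26}
for all $n\neq0$. Their spheres come from Freedman's theory and are only locally
flat, so these results do not give \eqref{eq:stine}. We prove the following
theorem, which implies \eqref{eq:stine} and answers Question~\ref{q} for
nonzero framings.

\begin{theorem}\label{thm:main}
For all integers $n\ne0$ and $c>0$ there is a smoothly $n$-shake-slice knot
$K_{n,c}$ with
\[
 g_4^{\TOP}(K_{n,c})=g_4^\infty(K_{n,c})
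 =c^{\TOP}(K_{n,c})=c^\infty(K_{n,c})=c .
\]
\end{theorem}

The overall plan is Stine's. A dualizable pattern exhibits the trace of a slice
knot as the trace of a second knot, and a Levine--Tristram signature, computed
from the 0-surgery, bounds the 4-genus of the second knot from below. Stine
composes one pattern with itself $c$ times, which causes the exponential in
\eqref{eq:stine}. His proof finds the dual pattern by a sequence of diagrams,
bounds the genus from above by a separate construction, and obtains the
signatures from a family of Seifert matrices whose size grows with $|n|$.

We instead make $c$ modifications side by side in one solid torus, and each
adds only one pair of intersections with the cocore. This gives
$c^\infty\le c$, so the upper bound on the genus comes for free. The
modifications are surgeries on curves whose equivariant linking matrix is
scalar, so the signature is immediate for all $n$ at once. No dual pattern has
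to be identified, and no Seifert matrix is needed.

What is new here is the family of examples in \S\ref{sec:examples}. The tools
are known, and we include their short proofs. Proposition~\ref{prop:retrace} is
the handle cancellation of Akbulut \cite{Akb77} and Lickorish \cite{Lic79}
(see also \cite{MP18,Pic19}), with the cocore followed as in \cite{Sti21}.
Band sums with meridians as a source of dualizable patterns also appear in
\cite{Sti21}. Kegel and Motegi \cite{KM26} use the device of making a pattern
slice by tying in its mirror image. The surgery description in
\S\ref{sec:signatures} goes back to Levine \cite{Lev65} and Rolfsen
\cite{Rol76}; for its use with signatures see \cite{GK04}.

\subsection{Organization}
In \S\ref{sec:bounds} we bound complexity from below and from above. In
\S\ref{sec:signatures} we recall how to compute signatures from a surgery
description. In \S\ref{sec:examples} we build the examples and prove
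Theorem~\ref{thm:main}.

\section{Dualizable Patterns and Complexity Bounds}\label{sec:bounds}

\subsection{Definitions}

\begin{definition}
The \emph{complexity} of an $n$-shake-slice knot $K$ is the least $m$ such
that some embedded sphere generating $H_2(X_n(K))$ meets the cocore of the
2-handle transversely in $2m+1$ points.
\end{definition}

Let $\eta\subset S^3$ be an unknot. A \emph{pattern} is a knot $J$ in
$S^3\setminus\eta$. We write $J_k\subset S^3$ for the result of giving $J$
$k$ right-handed full twists along $\eta$. A spanning disk for $\eta$ caps off
to a sphere $\{\mathrm{pt}\}\times S^2$ in $S^3_0(\eta)=S^1\times S^2$.

\begin{definition}
The pattern $J$ is \emph{dualizable} if it can be isotoped in $S^3_0(\eta)$ to
meet this sphere transversely in one point. In particular
$\lk(J,\eta)=\pm1$.
\end{definition}

\subsection{A Lower Bound for Complexity}

\begin{lemma}[cf.\ \cite{FMN21,Sti21}]\label{lem:genus}
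An $n$-shake-slice knot $K$ satisfies $g_4^{\TOP}(K)\le c^{\TOP}(K)$, and a
smoothly $n$-shake-slice knot satisfies $g_4^\infty(K)\le c^\infty(K)$.
\end{lemma}

\begin{proof}
Suppose a generating sphere meets the cocore $C$ transversely in $2m+1$
points. Shrink the handle to a thin neighborhood $C\times D^2$ of $C$, so that
the sphere meets it in $2m+1$ disks $\{p\}\times D^2$. (For transversality of
locally flat surfaces see \cite[\S\S9.3, 9.5]{FQ90}.) The rest of the sphere
is a planar surface in $B^4$. The signs of the points $p$ add up to $\pm1$, so
we can join $2m$ of them in oppositely signed pairs by disjoint arcs
$a\subset C$ that miss the last point. Add the annuli $a\times\partial D^2$ to
the planar surface and push them into $B^4$. The result is a connected oriented
surface of Euler characteristic $1-2m$, bounded by one parallel copy of $K$.
Its genus is $m$.
\end{proof}

\subsection{A Sufficient Condition for Low Complexity}

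\begin{proposition}\label{prop:retrace}
Let $J$ be a dualizable pattern that is smoothly slice as a knot in $S^3$ and
meets a spanning disk for $\eta$ transversely in $2c+1$ points. Then for each
$n$ there is a smoothly $n$-shake-slice knot $K$ with
\[
 c^\infty(K)\le c\qquad\text{and}\qquad S^3_0(K)\cong S^3_0(J_{-n}).
\]
\end{proposition}

\begin{proof}
Push the interior of the spanning disk into $B^4$ and call the result $C$. The
exterior of $C$ in $B^4$ is $S^1\times B^3$, with boundary $S^3_0(\eta)$. So
the exterior of $C$ in $X_n(J)$ is $S^1\times B^3$ with a 2-handle attached
along $J$. As $J$ is dualizable, this 2-handle cancels the 1-handle, and the
exterior is a 4-ball. Putting the neighborhood of $C$ back attaches to this
ball a 2-handle with cocore $C$. Thus $X_n(J)$ is a trace of some knot $K$,
with cocore $C$. The intersection form shows that the framing is again $n$.

Choose a slice disk for $J$ that is a product in a collar of $S^3$ containing
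$C$. It meets $C$ transversely in $2c+1$ points. Together with the core of the
handle attached along $J$, it forms a smooth generating sphere. Hence $K$ is
smoothly $n$-shake-slice and $c^\infty(K)\le c$.

The exterior of $K$ in $S^3$ is the exterior of $\partial C=\eta$ in
$S^3_n(J)$. Fill it along the slope $1/n$ of $\eta$. A Rolfsen twist
\cite[\S5.3]{GS99} erases $\eta$, replaces $J$ by $J_{-n}$, and changes its
framing to $n-n\lk(J,\eta)^2=0$. This filling is therefore $S^3_0(J_{-n})$. It
is also $S^3_0(K)$, since no other filling of the exterior of $K$ has infinite
first homology.
\end{proof}

\section{Signatures from Surgery Descriptions}\label{sec:signatures}

Let $\omega$ be a root of unity of prime order, and let $\sigma_\omega$ be the
Levine--Tristram signature at $\omega$. It is additive under connected sum and
changes sign under mirroring. We quote two further standard facts.
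\begin{itemize}
\item[(S1)] Every knot satisfies $|\sigma_\omega(K)|\le2g_4^{\TOP}(K)$. See
\cite{Tri69}, and \cite[Thm.~1.4]{Pow17} for locally flat surfaces.
\item[(S2)] Let $W$ be a compact oriented 4-manifold with
$\partial W=S^3_0(K)$, and let $\pi_1(W)\to\Z$ send the meridian of $K$ to
$1$. Then $\sigma_\omega(K)=\sign_\omega W-\sign W$, where $\sign_\omega W$
is the signature of the intersection form twisted by $1\mapsto\omega$. In
particular $|\sigma_\omega(K)|$ depends only on $S^3_0(K)$. See
\cite[Lemma~3.1]{CG78} or \cite[\S3 and Lemma~4.1]{Pow17}.
\end{itemize}

Let $U$ be an unknot, and let $\beta_1,\dots,\beta_c\subset S^3\setminus U$ be
curves that form an unlink in $S^3$ and have $\lk(\beta_j,U)=0$. Surgery with
framing $+1$ on all the $\beta_j$ returns $S^3$ and turns $U$ into a knot $K$.
The infinite cyclic cover of $S^3\setminus U$ is $\R^3$; let $t$ generate its
deck group. Choose lifts $\tilde\beta_j$ and define the \emph{equivariant
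linking matrix} by
\[
 \Lambda_{ij}(t)=\sum_{p\in\Z}\lk(\tilde\beta_i,t^p\tilde\beta_j)\,t^p ,
\]
where self-linking is measured by the lifted surgery framing. It is Hermitian,
and $\Lambda(1)$ is the ordinary linking matrix, which is the identity $I_c$.

\begin{lemma}\label{lem:surgery}
The Alexander polynomial of $K$ is $\det\Lambda(t)$, and
$\sigma_\omega(K)=\sign\Lambda(\omega)-c$.
\end{lemma}

\begin{proof}
The cover of $S^3\setminus K$ is obtained from $\R^3$ by surgery on the lifts
of the $\beta_j$, so $\Lambda(t)$ presents the Alexander module
\cite[\S7.C]{Rol76}. Next, remove a pushed-in disk for $U$ from $B^4$ and
attach $+1$-framed 2-handles along the $\beta_j$. The resulting manifold $W$
has boundary $S^3_0(K)$ and is homotopy equivalent to a wedge of a circle and
$c$ spheres. In the basis given by the handles, its equivariant intersection
form is $\Lambda(t)$. So $\sign_\omega W=\sign\Lambda(\omega)$ and
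$\sign W=c$, and (S2) applies.
\end{proof}

\section{The Examples and the Proof of the Main Theorem}\label{sec:examples}

\subsection{The Pattern}

Fix $c>0$. Let $V=(\R/\Z)\times D^2$, with coordinates $(\theta,z)$ and core
$O=\{z=0\}$. We regard $V$ as an unknotted solid torus in $S^3$, with a
framing to be chosen below, and let $\eta$ be the core of the complementary
solid torus. Figure~\ref{fig} shows the objects we are about to define.

\subsubsection*{A helix}
For $1\le j\le c$ put $\theta_j=j/(c+1)$, and let
$m_j=\{\theta_j\}\times\partial D^2$, oriented so that $\lk(m_j,O)=1$. Join
$O$ to $m_j$ by a thin radial band with a quarter turn,
\[
 \gamma_j=\{(\theta_j+s(1-r),\,re^{-\sqrt{-1}\,s}) : 0\le r\le1,\ |s|\le\delta\},
\]
where $\delta$ is small. Let $U$ be the band sum of $O,m_1,\dots,m_c$ along
these bands. The coordinate $\theta$ never decreases along $U$, which is just
a helix with $c$ turns. So $U$ is isotopic to $O$ in $V$ and is unknotted for
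every framing of $V$. For the same reason, the disks $\{\theta_j\}\times D^2$
thicken to disjoint balls $B_j\supset\gamma_j$ in $S^3$, each meeting $U$ in
an unknotted arc.

\subsubsection*{A disk}
The paraboloid
\[
 \Sigma=\{(|z|^2,z):z\in D^2\}
\]
is a meridian disk of $V$, so it extends outside $V$ to a spanning disk for
$\eta$. It meets $O$ once, misses every $m_j$, and cuts across each band
$\gamma_j$ once, near the point $(\theta_j,\sqrt{\theta_j})$. Hence it meets
$U$ in $2c+1$ points.

\subsubsection*{The surgery curves}
Let $d_j\subset\Sigma\cap B_j$ be a small disk around the arc
$\gamma_j\cap\Sigma$. Its boundary $\alpha_j$ is a belt around $\gamma_j$.
Translate $d_j$ and $\alpha_j$ by a very small amount $\pm\rho$ in the
$\theta$ direction to get $d_j^\pm$ and $\alpha_j^\pm$. Pick a short arc of
$\alpha_j$ whose projection to $D^2$ misses the projections of all the
$\gamma_i$. Its translates by $s\in[\rho,1-\rho]$ sweep out a band $b_j$,
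which runs from $\alpha_j^+$ the long way around $V$ to $\alpha_j^-$. Set
\[
 E_j=d_j^+\cup b_j\cup d_j^-,\qquad \beta_j=\partial E_j .
\]
Thus $\beta_j$ is the band sum of $\alpha_j^+$ and $-\alpha_j^-$ along $b_j$.

The disks $E_j$ have disjoint projections to $D^2$, so they are disjoint. They
miss $\Sigma$, because distinct translates of $\Sigma$ are disjoint. They also
miss $O$ and $\partial V$, and they meet the bands $\gamma_i$ only where
$d_j^\pm$ cut across $\gamma_j$. In particular the $\beta_j$ form an unlink
with $\lk(\beta_j,U)=0$. Define $P\subset V$ to be the image of $U$ under
$+1$-surgery on all the $\beta_j$, that is, under a left-handed full twist
along each $E_j$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=7.5cm,y=4.5cm]
 \draw[gray] (0,0) rectangle (1,1);
 \draw[very thick] (0,0)--(0,1);
 \node[left] at (0,0.5) {$O$};
 \draw[very thick] (0,0.333)--(1,0.333);
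 \draw[very thick] (0,0.667)--(1,0.667);
 \node[above] at (0.15,0.333) {$\gamma_1$};
 \node[above] at (0.15,0.667) {$\gamma_2$};
 \fill (1,0.333) circle[radius=2pt];
 \fill (1,0.667) circle[radius=2pt];
 \node[right] at (1,0.333) {$m_1$};
 \node[right] at (1,0.667) {$m_2$};
 \draw[red,thick] (0,0) parabola (1,1);
 \node[red] at (0.28,0.15) {$\Sigma$};
 \draw[blue,thick] (0.50,0.290)--(0.655,0.469);
 \draw[blue,thick] (0.50,0.210)--(0.655,0.389);
 \draw[blue,thick] (0.76,0.618)--(0.872,0.800);
 \draw[blue,thick] (0.76,0.538)--(0.872,0.720);
 \draw[blue,dashed] (0.577,0.379)--(0.577,1) (0.577,0)--(0.577,0.299);
 \draw[blue,dashed] (0.816,0.709)--(0.816,1) (0.816,0)--(0.816,0.629);
 \node[blue] at (0.52,0.42) {$d_1^+$};
 \node[blue] at (0.63,0.25) {$d_1^-$};
 \node[blue,left] at (0.577,0.88) {$b_1$};
 \node[blue,right] at (0.816,0.12) {$b_2$};
\end{tikzpicture}
\caption{The case $c=2$, with $|z|$ horizontal and $\theta$ vertical. Top and
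bottom are identified, and the bands $b_j$ pass in front of the $\gamma_i$.}
\label{fig}
\end{figure}

\subsubsection*{The framing}
The core of $b_j$ closes up, by a short arc from $\alpha_j^-$ to $\alpha_j^+$,
to a circle $\ell_j$ on which $z$ is constant. It misses the bands $\gamma_i$.
If $V$ is untwisted, then $\ell_j$ has linking number $0$ with $O$ and $1$
with each $m_i$, so $\lk(\ell_j,U)=c$. Both $\ell_j$ and $U$ have winding
number one, so each right-handed twist of $V$ adds $1$ to this linking number.
We embed $V$ in $S^3$ with $c$ left-handed twists. Then the twisted knot $P_k$
is the result of the construction above for the framing of $V$ in which
\begin{equation}\label{eq:k}
 \lk(\ell_j,U)=k\qquad\text{for all }j .
\end{equation}

\begin{lemma}\label{lem:dual}
The pattern $P$ is dualizable and meets a spanning disk for $\eta$ in $2c+1$
points. Both properties persist if any knot is tied into $P$ inside a small
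ball on $O$, away from $\Sigma$ and the bands.
\end{lemma}

\begin{proof}
The twists are supported near the $E_j$. They fix $\Sigma$, $O$ and the $m_j$,
and they only replace the $\gamma_j$ by other bands in $V$. So $P$ still meets
$\Sigma$ in $2c+1$ points. In $S^3_0(\eta)$ the circles $m_j$ bound disjoint
disks outside $V$. Pulling $P$ across these disks and then back along the bands
isotopes it to $O$, which meets $\Sigma$ once. A small knot tied into $O$ does
not affect either argument.
\end{proof}

\subsection{The Effect of Twisting}

\begin{proposition}\label{prop:matrix}
The surgery description of $P_k$ by the curves $\beta_j$ has equivariant
linking matrix
\[
 \Lambda(t)=\bigl(1-(2-t-t^{-1})(2-t^k-t^{-k})\bigr)\,I_c .
\]
Consequently $\sigma_\omega(P)=0$, while $\sigma_\omega(P_k)=-2c$ whenever
$|1-\omega|\,|1-\omega^k|>1$.
\end{proposition}

\begin{proof}
We start with the belts. Let $x_j$ be a lift of $\alpha_j^+$ to the infinite
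cyclic cover of $S^3\setminus U$, and let $x_j'$ be the parallel lift of
$\alpha_j^-$. Since $B_j\cap U$ is an unknotted arc, the preimage of
$B_j\setminus U$ is contractible. Lifts of $\alpha_j^\pm$ bound chains in this
preimage, so lifts of belts with different indices do not link. Put
\[
 \lambda_j(t)=\sum_{p\in\Z}\lk(x_j,t^px_j')\,t^p .
\]
This polynomial is symmetric, and
$\lambda_j(1)=\lk(\alpha_j^+,\alpha_j^-)=0$.

By Lemma~\ref{lem:surgery}, $+1$-surgery on $\alpha_j$ alone turns $U$ into a
knot with normalized Alexander polynomial $1+\lambda_j(t)$. This surgery puts a
left-handed full twist in $\gamma_j$, which creates two positive crossings
between its oppositely oriented edges. Changing one of these crossings restores
the unknot $U$. Smoothing it cuts $\gamma_j$ and leaves a positive Hopf link,
with $m_j$ as one component. The skein relation gives
$1+\lambda_j(t)=1+(t^{1/2}-t^{-1/2})^2$, that is,
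\[
 \lambda_j(t)=-(2-t-t^{-1}).
\]

Now lift $b_j$ starting from $x_j$. By \eqref{eq:k} the lifted band ends on
$t^kx_j'$, so we may take $\tilde\beta_j$ to be the band sum of $x_j$ and
$-t^kx_j'$. The lifts of the sets $\alpha_j^+\cup b_j\cup\alpha_j^-$ are
pairwise disjoint. Hence the linking number of two distinct lifts of the
surgery curves can be computed with each $\tilde\beta_j$ replaced by the cycle
$x_j-t^kx_j'$. It follows that $\Lambda$ is diagonal, and that $\Lambda_{jj}$
agrees with
\[
 (1-t^k)(1-t^{-k})\,\lambda_j(t)
\]
except possibly in its constant term. That term is determined by
$\Lambda_{jj}(1)=1$, which proves the formula.

On the unit circle,
$\Lambda(\omega)=(1-|1-\omega|^2|1-\omega^k|^2)\,I_c$. This is $I_c$ when
$k=0$, and it is negative definite when $|1-\omega|\,|1-\omega^k|>1$.
Lemma~\ref{lem:surgery} gives the signatures.
\end{proof}

\begin{remark}
For $c=1$, the Alexander polynomial $\det\Lambda(t)$ is the one that Stine
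\cite[\S5]{Sti21} computes from Seifert matrices for the twists of his pattern.
\end{remark}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $-P$ be the reversed mirror image of the knot $P\subset S^3$. Tie it into
the pattern $P$ as in Lemma~\ref{lem:dual}. The resulting pattern
$J=P\mathbin{\#}-P$ is smoothly slice as a knot, and
$J_{-n}=P_{-n}\mathbin{\#}-P$. By Lemma~\ref{lem:dual} and
Proposition~\ref{prop:retrace}, there is a smoothly $n$-shake-slice knot
$K=K_{n,c}$ with
\[
 c^\infty(K)\le c,\qquad S^3_0(K)\cong S^3_0(P_{-n}\mathbin{\#}-P).
\]

Since $n\ne0$, the equation $\zeta^n=-1$ has a solution with
$\operatorname{Re}\zeta\le0$: if $|n|=1$ take $\zeta=-1$, and otherwise note
that the solutions sum to zero. Then
$|1-\zeta|\,|1-\zeta^{-n}|\ge2\sqrt2$. Roots of unity of prime order are dense
in the circle, so one of them, $\omega$, satisfies
$|1-\omega|\,|1-\omega^{-n}|>1$. By (S2) and Proposition~\ref{prop:matrix},
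\[
 |\sigma_\omega(K)|=|\sigma_\omega(P_{-n})-\sigma_\omega(P)|=2c .
\]
Smooth surfaces are locally flat, so (S1) and Lemma~\ref{lem:genus} now give
\[
 c\le g_4^{\TOP}(K)\le g_4^\infty(K)\le c^\infty(K)\le c
 \quad\text{and}\quad
 c\le g_4^{\TOP}(K)\le c^{\TOP}(K)\le c^\infty(K)\le c .
\]
All four invariants therefore equal $c$.
\end{proof}

\end{document}
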